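# Universal Tail of Polymer Extensions in the Presence of Back Reaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the distribution of polymer extensions $R$ when the polymers act back on the flow. The molecules are Hookean dumbbells whose centers diffuse with any fixed positive diffusivity. We prove that if the mean polymer stress stays bounded away from zero as the concentration $c$ decreases, then the probability of $R>r$ lies between two power laws with exponents $2+O(c)$ and amplitudes independent of $c$. The probability density function (PDF) thus has a universal $R^{-3}$ tail that the back reaction does not cut off, and most molecules stay coiled. This extends the power tail of Balkovsky, Fouxon and Lebedev to the coupled problem, and excludes their stretched state for diffusing molecules. In two dimensions the stress condition is proved for every steady force other than a parallel shear, once the relaxation time exceeds a finite threshold. In three dimensions the result is conditional on the flow being smooth and non-planar.

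PACS numbers: 47.57.Ng, 47.27.-i, 05.40.-a

A small amount of flexible polymer can change a flow profoundly, because the flow can stretch a molecule far beyond its equilibrium size $R_0$. The elastic stress is quadratic in the extension $R$. A theory of polymer solutions must therefore say how $R$ is distributed once this stress matters.

For passive polymers the answer is known. Following Lumley [1], Balkovsky, Fouxon and Lebedev [2] found a tail $R^{-1-\alpha}$ of the PDF at $\lambda\tau<1$, where $\lambda$ is the Lyapunov exponent and $\tau$ the relaxation time (see also [3]). The exponent solves $L(\alpha)=\alpha/\tau$, where $L(q)$ is the growth rate of the $q$-th moment of the length of a line element. This law has been tested in simulations [4–6]. Recent rigorous work [7] also treats a prescribed flow.

For $\lambda\tau>1$ it was argued in [2,8] that the back reaction arrests the stretching. Most molecules would then have a size $R_{\rm op}\gtrsim R_{\rm back}\propto c^{-1/2}$, and the PDF would fall rapidly beyond it. The simulations with back reaction in [5] gave $\lambda\tau<1$, and $L(q)<q/\tau$ was reported for all $q$, which would exclude a power tail. To our knowledge the tail has not been derived for the coupled problem.

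Here we derive it, keeping the Brownian motion of the centers of the molecules, which was neglected in [2,8]. The stress is the second moment of $R$, so the back reaction tunes $L(2)$, rather than $\lambda$, to its marginal value. A large mean pins the exponent of a Kesten process [9] in the same way in explanations of Zipf's law [10]. The difficulty is that the feedback might also remove the fluctuations of the stretching rate. We will show that it cannot. No assumption on the time correlations of the flow is needed.

Consider a periodic box of unit volume in dimension $d=2$ or $3$, and measure $\mathbf R$ in units of $R_0$. A molecule with center $\mathbf X$ obeys

$$\dot{\mathbf X}=\mathbf v(\mathbf X,t)+\sqrt{2\kappa}\,\boldsymbol\xi,\qquad \dot{\mathbf R}=\sigma\mathbf R-\mathbf R/\tau+\sqrt{2/\tau}\,\boldsymbol\eta . \tag{1}$$

Here $\sigma_{ij}=\nabla_jv_i$, $\kappa>0$, and $\boldsymbol\xi,\boldsymbol\eta$ are independent unit white noises. The centers are uniformly distributed. Angular brackets and Prob refer to the molecules in a given realization of the flow. The tensor $C(\mathbf x,t)=\langle\mathbf R\otimes\mathbf R\,|\,\mathbf X=\mathbf x\rangle$ and the velocity satisfy

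$$(\partial_t+\mathbf v\cdot\nabla)C=\sigma C+C\sigma^T-\tfrac2\tau(C-1)+\kappa\nabla^2C, \tag{2}$$

$$(\partial_t+\mathbf v\cdot\nabla)\mathbf v=-\nabla p+\nu\nabla^2\mathbf v+c\,\nabla\cdot C+\mathbf f,\qquad \nabla\cdot\mathbf v=0. \tag{3}$$

The constant $c\le1$ is proportional to the concentration. The force is bounded and may be time dependent or random. Both $\mathbf f$ and $\mathbf v$ have zero spatial mean. This is the standard kinetic Hookean model with center-of-mass diffusion [11]. In two dimensions its closure (2), (3) has global smooth solutions [12].

We call a solution a *developed state* if it is defined for all times and its energy is bounded. This includes steady, periodic and chaotic regimes, and almost every realization of a statistically stationary one. Put $m(t)=\langle R^2\rangle=\int{\rm tr}\,C\,d\mathbf x$. The regime of back reaction is that in which the mean stress does not die out:

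$$c\,m(t)\ge\Pi_*>0\quad\text{for all }t, \tag{4}$$

with $\Pi_*$ independent of $c$.

For $d=2$ nothing else is assumed. For $d=3$ we assume, uniformly in $c$, that $\mathbf v$ and $\sigma$ are bounded and Hölder continuous in $(\mathbf x,t)$. We also assume that the flow is non-planar: for no snapshot of $\mathbf v$, and no limit of snapshots, do the matrices $\sigma(\mathbf x)$ have a common invariant line or plane.

Below, $b$ and $B$ denote small and large positive constants that may change from line to line. They depend on $\nu,\kappa,\tau$, the force and the bounds just assumed. They never depend on $c$, $t$, $r$ or the particular state. We will prove two statements.

(I) *For all sufficiently small $c$, every developed state obeying (4) satisfies*

$$b\,r^{-2-Bc}\le{\rm Prob}\{R(t)>r\}\le B\,r^{-2-bc}\qquad\text{for all }t\text{ and all }r\ge1. \tag{5}$$

(II) *Let $d=2$, and let the force be steady, with a solenoidal part that is not a parallel shear (or zero). Then there is a finite $\tau_*$ such that, for each $\tau>\tau_*$, all developed states with $0<c\le1$ obey (4) with a common $\Pi_*$.*

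We begin with bounds that are uniform in $c$. For $\Pi=cC$, Eqs. (2) and (3) give

$$\frac{d}{dt}\int\frac{v^2+{\rm tr}\,\Pi}{2}+\nu\int|\nabla\mathbf v|^2+\frac1\tau\int{\rm tr}\,\Pi=\int\mathbf f\cdot\mathbf v+\frac{cd}{\tau}.$$

By the Poincaré inequality, the energy of a developed state is at most $B$. So is the integral of $\|\nabla\mathbf v\|_2^2$ over any unit time interval. Together with (4) this yields

$$b/c\le m(t)\le B/c. \tag{6}$$

For $d=2$ smoothness follows along the lines of [12]. Let $y=1+\|\Pi\|_2^2$. Multiplying (2) by $c\Pi$ and using the Ladyzhenskaya inequality, we get

$$\dot y+\kappa\|\nabla\Pi\|_2^2\le B(1+\|\nabla\mathbf v\|_2^2)\,y .$$

Since $\|\Pi\|_1\le B$, the Nash inequality gives $y^2\le B(1+\|\nabla\Pi\|_2^2)$. Hence $d(1/y)/dt\ge b-B(1+\|\nabla\mathbf v\|_2^2)/y$. Integration over a unit interval shows that $y\le B$, and then the integral of $\|\nabla\Pi\|_2^2$ over such an interval is bounded too. The enstrophy balance now gives $\|\nabla\mathbf v\|_2\le B$.

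Duhamel's formula with the usual heat kernel estimates then bounds, in turn, $\Pi$ in every $L^p$ with $p<\infty$, both $\Pi$ and $\mathbf v$ in $C^{\gamma}$, and $\mathbf v$ in $C^{1+\gamma}$, for $\gamma<1$. Interpolation with the bound on $\partial_t\mathbf v$ in $W^{-1,p}$ gives Hölder continuity in time. These estimates do not use (4), and they also hold for the Newtonian fluid, $c=0$.

In both dimensions, then, $|\mathbf v|+\|\sigma\|\le U$ with $U$ independent of $c$. We call the velocity field on a time interval of length $T$ a *window*. All windows lie in a fixed set that is compact in the norm $\sup(|\mathbf v|+\|\sigma\|)$.

Let $W(t,s)$ solve $\partial_tW=\sigma(\mathbf X_t,t)W$ with $W(s,s)=1$, and put $Y(t,s)=e^{-(t-s)/\tau}W(t,s)$. The solution of (2) is

$$C(\mathbf y,t)=\Big\langle Y(t,s)\,C(\mathbf X_s,s)\,Y^T(t,s)+\frac2\tau\int_s^tY(t,s')Y^T(t,s')\,ds'\ \Big|\ \mathbf X_t=\mathbf y\Big\rangle . \tag{7}$$

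To study $W$ we decompose the flow into shears. For a wave vector $\mathbf k$ and a phase $\phi$, let $\mathbf a(t)=\int\mathbf v\sin(\mathbf k\cdot\mathbf x+\phi)\,d\mathbf x$. Then

$$\int\sigma\cos(\mathbf k\cdot\mathbf x+\phi)\,d\mathbf x=\mathbf a\otimes\mathbf k,\qquad \mathbf a\cdot\mathbf k=0. \tag{8}$$

We say that the shear $(\mathbf a,\mathbf k)$ is present at time $t$ if $\mathbf a(t)\ne0$. A window is *non-degenerate* if for any unit vectors $\mathbf e,\mathbf e'$ there is a chain of shears, present at times $t_1\le\dots\le t_l$, with

$$(\mathbf e'\cdot\mathbf a_l)(\mathbf k_l\cdot\mathbf a_{l-1})\cdots(\mathbf k_2\cdot\mathbf a_1)(\mathbf k_1\cdot\mathbf e)\ne0 . \tag{9}$$

This is a time-ordered analog of Furstenberg's irreducibility condition [13]. It is an open condition on the window, because the pairs $(\mathbf e,\mathbf e')$ form a compact set.

Let us show that, for a suitable $T$ and all small $c$, the windows of the states in (I) belong to one compact set $\mathcal K$ of non-degenerate windows.

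For $d=3$ take $T=1$, and let $\mathcal K$ be the closure of the set of windows. Fix a window in $\mathcal K$, an instant and a vector $\mathbf e$. Consider the chains at this instant with $\mathbf k_1\cdot\mathbf e\ne0$ and all $\mathbf k_{j+1}\cdot\mathbf a_j\neq0$. Their last vectors $\mathbf a_l$ span a subspace that is invariant under every matrix (8), and hence under every $\sigma(\mathbf x)$. The subspace is not zero, since otherwise $\sigma(\mathbf x)\mathbf e\equiv0$ and $\mathbf e$ spans an invariant line. By non-planarity it is the whole space, which gives (9).

For $d=2$, the product $\mathbf k_2\cdot\mathbf a_1$ is nonzero exactly when $\mathbf k_1\nparallel\mathbf k_2$. Suppose that three shears with $\mathbf k_1\nparallel\mathbf k_2$ and $\mathbf k_2\nparallel\mathbf k_3$ are present at times $t_1\le t_2\le t_3$. Then (9) can be satisfied. We start from the first shear if $\mathbf k_1\cdot\mathbf e\neq0$, and from the second otherwise. We stop at the second if $\mathbf e'\cdot\mathbf a_2\ne0$, and at the third otherwise.

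In a degenerate window, therefore, all wave vectors present at one instant are parallel, and their direction changes at most once. Such a window consists of at most two successive parallel flows, so along every path

$$\|W\|\le(1+UT)^2. \tag{10}$$

By (6), $m(t+T)\ge m(t)/\Gamma$ with a constant $\Gamma$ independent of $T$. Choose $T$ so that $(1+UT)^4e^{-2T/\tau}<1/(2\Gamma)$. By (7), $m(t+T)\le m(t)\sup\|Y\|^2+B$, where the supremum is over all continuous paths in the window. For small $c$ this forces $\sup\|Y\|^2\ge1/(2\Gamma)$. The windows in our compact set that satisfy this inequality form a closed subset, and by (10) they are non-degenerate. We take this subset for $\mathcal K$.

We now come to the central point: the stretching must fluctuate in every window of $\mathcal K$. We use two standard facts about diffusion with a drift bounded by $U$.

- The transition density $p(\mathbf x,\mathbf y)$ over any fixed positive time lies between two positive constants [14].
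- The probability of staying in a tube of given width around a Lipschitz path that begins at the starting point has a positive lower bound. This bound depends only on the width, the duration, the Lipschitz constant, $U$ and $\kappa$, as follows from Girsanov's formula (cf. [15]).

Let $W=W(T,0)$, and let $\langle\cdot\rangle_{xy}$ be the average over paths with $\mathbf X_0=\mathbf x$ and $\mathbf X_T=\mathbf y$. For non-negative symmetric matrices $H,Q$ of unit trace, put $h={\rm tr}(HWQW^T)$. We claim that

$$\langle h^2\rangle_{xy}-\langle h\rangle_{xy}^2\ge b \tag{11}$$

uniformly in $H$, $Q$, the end points and the window in $\mathcal K$.

To prove this, fix the window, $H$ and $Q$. Take a chain (9), with $\mathbf e$ and $\mathbf e'$ eigenvectors of $Q$ and $H$ having positive eigenvalues. Choose short, disjoint, ordered intervals $I_j$ near the times $t_j$. For $|\theta_j|\le1$ define the probability density

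$$w(\mathbf x,t)=1+\theta_j\cos(\mathbf k_j\cdot\mathbf x+\phi_j)\quad\text{for }t\in I_j,$$

and $w=1$ at other times. By (8), the averaged gradient $\int\sigma w\,d\mathbf x$ equals $\theta_j\mathbf a_j(t)\otimes\mathbf k_j$ on $I_j$ and vanishes elsewhere. The product of any two of its values on the same $I_j$ is zero. Its evolution matrix is therefore exactly

$$G=(1+\theta_l\bar{\mathbf a}_l\otimes\mathbf k_l)\cdots(1+\theta_1\bar{\mathbf a}_1\otimes\mathbf k_1),\qquad \bar{\mathbf a}_j=\int_{I_j}\mathbf a_j\,dt .$$

The function ${\rm tr}(HGQG^T)$ is a polynomial in the $\theta_j$. Its coefficient of $\theta_1^2\cdots\theta_l^2$ is

$$(\bar{\mathbf a}_l\cdot H\bar{\mathbf a}_l)\,(\mathbf k_l\cdot\bar{\mathbf a}_{l-1})^2\cdots(\mathbf k_2\cdot\bar{\mathbf a}_1)^2\,(\mathbf k_1\cdot Q\mathbf k_1),$$

which is positive for short enough $I_j$. So there are two choices of the $\theta_j$ for which the values of this function differ.

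A molecule can imitate either choice. Take a Lipschitz path that sweeps the box in each of many short time intervals, dwelling near each point for a time proportional to $w$. Along it, $\int_0^t\sigma\,dt'$ is uniformly close to the time integral of the averaged gradient. Since $\sigma$ is bounded, $W$ is then as close to $G$ as we wish.

This remains true in a thin tube around the path, and for all windows close to the given one. It also survives any change of the path during an initial and a final interval of small length $\epsilon$, which alters $W$ by $O(\epsilon)$. We use the initial interval to join an arbitrary $\mathbf x$ to the path, and leave the molecule free during the final one. By the two facts above, the joint probability that $W$ is near $G$ and that $\mathbf X_T\in d\mathbf y$ is at least $b\,d\mathbf y$. Since $p\le B$, the probability that $W$ is near $G$, given both end points, is at least $b$.

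Thus $h$ falls in each of two separated intervals with conditional probability at least $b$. The same two events serve for all nearby windows, $H$ and $Q$. A finite number of such neighborhoods covers the compact set of these triples, which proves (11).

Since $0\le h\le B$, Eq. (11) implies $\langle h\rangle_{xy}\ge b$. The second derivative of $\sqrt h$ is at most $-b$ on $(0,B]$, so $\langle\sqrt h\rangle_{xy}$ is smaller than $\langle h\rangle_{xy}^{1/2}$ by at least $b$ times the variance. By homogeneity, for all non-negative $H$ and $Q$,

$$b\,{\rm tr}H\,{\rm tr}Q\le\langle h\rangle_{xy}\le B\,{\rm tr}H\,{\rm tr}Q,\qquad \langle\sqrt h\rangle_{xy}\le(1-\delta)\langle h\rangle_{xy}^{1/2}, \tag{12}$$

with a constant $\delta>0$. The same holds with $Y$ in place of $W$. Here $H$ and $Q$ may depend on the end points.

Apply (7) to one window. Given $\mathbf X_{s+T}=\mathbf y$, the initial point has the density $p(\mathbf x,\mathbf y)$. Using (12) with $H=\mathbf e\otimes\mathbf e$ and $Q=C(\mathbf x,s)$, we obtain, as quadratic forms,

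$$b\,m(s)\le C(\mathbf y,s+T)\le B\,m(s)+B . \tag{13}$$

In view of (6), $b\le cC\le B$ everywhere and at all times.

We can now follow a molecule into the past. Fix $t$, put $s_n=t-nT$ and $Y_n=Y(t,s_n)$, and define

$$\ell_n^2=c\,{\rm tr}\big[Y_n\,C(\mathbf X_{s_n},s_n)\,Y_n^T\big],\qquad z_n=\ell_{n+1}/\ell_n .$$

By (13), $b\|Y_n\|\le\ell_n\le B\|Y_n\|$. Let $\langle\cdot\rangle_n$ be the average conditioned on the path during $[s_n,t]$. Then

$$b\le z_n\le B,\qquad 1-Bc\le\langle z_n^2\rangle_n\le1-bc,\qquad \langle z_n\rangle_n\le1-\delta . \tag{14}$$

The first relation holds because $Y_{n+1}=Y_nY(s_n,s_{n+1})$, and the last factor and its inverse are bounded.

For the second, insert (7) for the window $[s_{n+1},s_n]$ into $\ell_n^2$. By the Markov property,

$$\ell_n^2=\langle\ell_{n+1}^2\rangle_n+c\,\langle{\rm tr}\,Y_nSY_n^T\rangle_n ,$$

where $S$ is the integral term in (7). Since $b\le S\le B$, the last term lies between $bc\,\ell_n^2$ and $Bc\,\ell_n^2$.

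For the third, condition also on $\mathbf X_{s_{n+1}}$, and use (12) with $H=Y_n^TY_n$ and $Q=cC(\mathbf X_{s_{n+1}},s_{n+1})$. Jensen's inequality then gives $\langle\ell_{n+1}\rangle_n\le(1-\delta)\langle\ell_{n+1}^2\rangle_n^{1/2}\le(1-\delta)\ell_n$.

The exponents are fixed by (14). The function $\varphi(q)=\ln\langle z_n^q\rangle_n$ is convex, with $|\varphi'|\le B$. It satisfies $\varphi(1)\le-\delta$ and $-Bc\le\varphi(2)\le-bc$. For small $c$ and $q>2$, therefore,

$$-Bc+(q-2)\,\delta/2\le\varphi(q)\le-bc+B(q-2).$$

Hence there are non-random exponents $\alpha_-=2+bc$ and $\alpha_+=2+Bc$ with

$$\langle\ell_{n+1}^{\alpha_-}\rangle_n\le\ell_n^{\alpha_-},\qquad \langle\ell_{n+1}^{\alpha_+}\rangle_n\ge\ell_n^{\alpha_+}. \tag{15}$$

We take $c$ so small that $\alpha_\pm\le5/2$.

We next use the classical stopping argument of ruin theory. Let $\rho_0$ be a constant upper bound for $\ell_0$. For $\rho\ge\rho_0$, let $N$ be the first $n$ with $\ell_n>\rho$, so that $\rho<\ell_N\le B\rho$. The first inequality in (15) gives $\rho^{\alpha_-}{\rm Prob}\{N<\infty\}\le B$. The second gives

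$$b\le\langle\ell_{\min(N,n)}^{\alpha_+}\rangle\le(B\rho)^{\alpha_+}{\rm Prob}\{N\le n\}+\rho^{\alpha_+-1}\langle\ell_n\rangle ,$$

and the last term tends to zero as $n\to\infty$, by (14). Consequently

$$b\,\rho^{-\alpha_+}\le{\rm Prob}\{\sup_n\ell_n>\rho\}\le B\,\rho^{-\alpha_-},\qquad\rho\ge\rho_0 . \tag{16}$$

It remains to pass from $\ell_n$ to $R$. The mean square of $Y_n\mathbf R(s_n)$ is $\langle\ell_n^2\rangle/c$, which tends to zero, so the remote past is forgotten. Given the path of the center, $\mathbf R(t)$ is therefore a centered Gaussian vector with covariance

$$\Sigma=\frac2\tau\int_{-\infty}^tY(t,s)Y^T(t,s)\,ds,\qquad b\sum_n\ell_n^2\le{\rm tr}\,\Sigma\le B\sum_n\ell_n^2 .$$

If some $\ell_n$ exceeds $Br$, then $\Sigma$ has an eigenvalue above $r^2$, and $R>r$ with conditional probability greater than $0.3$. With (16), this proves the lower bound in (5).

For the upper bound we count the visits above a level $\rho\ge\rho_0$. By (14) and Markov's inequality, $\ell_{N+i}>\rho$ has probability at most $B(1-\delta)^i$, given the path back to $s_N$. Thus

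$$\sum_n{\rm Prob}\{\ell_n>\rho\}\le B\rho^{-\alpha_-}.$$

This also holds for $\rho<\rho_0$, where the sum is at most $\sum_n\langle\ell_n\rangle/\rho\le B/\rho$. Multiplying by $3\rho^2$ and integrating from $0$ to $r$, we find $\sum_n\langle\ell_n^3\,1_{\ell_n\le r}\rangle\le Br^{3-\alpha_-}$.

Let $E$ be the event $\sup_n\ell_n\le r$. On $E$ we have $\ell_{n+i}^2\le r\ell_{n+i}$. The conditional fourth moment of $R$ is at most $3({\rm tr}\,\Sigma)^2$. Hence

$$\langle R^4\,1_E\rangle\le Br\sum_n\sum_{i\ge0}\langle\ell_n^2\,1_{\ell_n\le r}\,\ell_{n+i}\rangle\le\frac{Br}{\delta}\sum_n\langle\ell_n^3\,1_{\ell_n\le r}\rangle\le Br^{4-\alpha_-}.$$

So ${\rm Prob}\{R>r,\,E\}\le Br^{-\alpha_-}$, and the complement of $E$ is controlled by (16). For $1\le r<\rho_0$ the upper bound is trivial. This proves (I).

Let us turn to the control parameter and prove (II). Now $d=2$ and the force is steady. The developed states of the Newtonian fluid form its attractor $\mathcal A$, which is compact under convergence on finite time intervals. Define

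$$\lambda_2=\liminf_{t\to\infty}\frac1{2t}\ln\,\inf_{\mathcal A}\langle\|W(t,0)\|^2\rangle,\qquad \tau_*=1/\lambda_2 . \tag{17}$$

By Jensen's inequality, $\tau>\tau_*$ holds whenever the passive criterion $\lambda\tau>1$ holds uniformly on $\mathcal A$.

First we show that $\lambda_2>0$. A Newtonian flow that is parallel during a time interval has no nonlinear term there, so the solenoidal part of its force is parallel too. Thus all Newtonian windows are non-degenerate, and (12) applies to them with $T=1$.

Repeat the proof of the third relation in (14) on the interval $[0,n]$, replacing $Y$ by $W$ and $cC(\mathbf x,s)$ by $\langle W(s,0)W^T(s,0)\,|\,\mathbf X_s=\mathbf x\rangle$. This field obeys (7) with $W$ in place of $Y$ and without the integral term. We get

$$\langle\|W(n,0)\|\rangle\le B(1-\delta)^n\langle\|W(n,0)\|^2\rangle^{1/2}.$$

Since $\det W=1$, the left side is at least $1$. Hence $\lambda_2\ge\delta$, and $\tau_*$ is finite at every Reynolds number.

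Now let $\tau>\tau_*$. We use a persistence argument of the kind familiar from population dynamics [16]. Non-degeneracy is an open condition, so the lower bound in (13) holds, with $T=1$, for all windows near the Newtonian ones. For such a window, (7) gives

$$m(s+1+T')\ge b\,m(s)\,\langle\|Y(s+1+T',s+1)\|^2\rangle .$$

By (17) we can fix $T'$ so that $b\langle\|Y\|^2\rangle\ge3$ on $\mathcal A$. By continuity, $m(s+1+T')\ge2m(s)$ whenever the flow on $[s,s+1+T']$ is close enough to a Newtonian one.

There is an $\epsilon>0$ such that $cm(s)\le\epsilon$ guarantees this closeness. Otherwise we could take a sequence of states with $cm(0)\to0$ that stay away from $\mathcal A$ on this interval. Equation (7) gives $m\ge b$, and then (2) gives $|\dot m|\le Bm$. So the stress tends to zero in $L^1$ on every finite time interval. By compactness, a subsequence of the velocities converges to an element of $\mathcal A$, a contradiction.

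Finally, for a given state let $\mu=\inf_tm(t)>0$, and choose $s$ with $m(s)<2\mu$. If $cm(s-1-T')\le\epsilon$, then $m(s)\ge2\mu$, which is impossible. Therefore

$$\epsilon<cm(s-1-T')\le Bcm(s)<2Bc\mu .$$

This is (4), and (II) is proved.

We conclude that the power tail survives the back reaction and becomes universal. By (15), $L(\alpha_-)\le\alpha_-/\tau$ and $L(\alpha_+)\ge\alpha_+/\tau$ for molecular paths in the modified flow, whenever these rates exist. The equation of the passive theory thus still has a root in the range given by (5). That root exceeds $2$ by an amount of order $c$, whatever the force, the viscosity and the relaxation time. Moments of order $\alpha_+$ and higher are infinite. Being uniform, the bounds (5) also hold after averaging over time or over realizations.

There is no transition to a state in which most molecules have a size $R_{\rm op}$. By (5), the median of $R$ and all moments of order $0<q<2$ stay bounded as $c\to0$, although $\langle R^2\rangle$ grows as $1/c$. The fraction of molecules longer than $R_{\rm back}\sim c^{-1/2}$ is only of order $c$. By (14), the Lyapunov exponent along molecular paths obeys $\lambda\le1/\tau-\delta/T$, so it does not approach $1/\tau$.

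The scale $R_{\rm op}$ of [2] does describe the field $C$, which by (13) is of order $1/c$ everywhere and has no tail. This is consistent with the stationary statistics of $C$ seen in [5]. But $C$ is an average dominated by rare molecules. It follows from (5) and (6) that those with $R\le r$ carry at most a fraction $Bc(1+\ln r)$ of the stress. Hooke's law can therefore account for the stress only if the maximal length obeys $\ln(R_{\max}/R_0)\ge b/c$. The condition $R_{\rm back}\ll R_{\max}$ is not sufficient.

Let us state the limits of these results. The concentration tends to zero at fixed $\kappa>0$. The constants come from compactness, and we have not estimated how they depend on $\kappa$ or on the Reynolds number. We therefore do not say how small $c$ must be for a real polymer, and the case $\kappa=0$ considered in [2,8] remains open. The threshold (17) is set by the least stretching Newtonian trajectory rather than by a typical one. In three dimensions, smoothness, non-planarity and (4) are assumptions.
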